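# Retractions of Artin groups onto a single parabolic subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisneros de la Cruz, Cumplido, Foniqi and Paris classified the Artin groups that retract onto all their parabolic subgroups. We study when an arbitrary Artin group $A_S$ retracts onto one given standard parabolic subgroup $A_X$. We solve this problem when $A_X$ belongs to their class, which recovers their theorems for $X=S$. We also solve it whenever all labels of $X$ are at least 5. For such $X$ we determine exactly when retractions can always be chosen ordinary, and we prove that the retraction problem is NP-complete.

## 1. Introduction

### Notation

A *labelled set* is a set with a Coxeter matrix $m(s,t)$. Every label divides $\infty$, while $\infty$ divides only itself and is not odd. An *edge* is a pair of distinct elements with finite label. A *morphism* of labelled sets is a map $f$ such that $m(f(s),f(t))$ divides $m(s,t)$ for all $s,t$. Constant maps are morphisms, because $m(s,s)=1$.

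Group elements $g,h$ *satisfy $B_n$* if $ghg\cdots=hgh\cdots$ with $n$ factors on each side. The condition $B_\infty$ is empty. For a finite labelled set $S$, the Artin group $A_S$ has generators $S$, subject to $B_{m(s,t)}$ for each pair $s,t$. For $X\subseteq S$, the subgroup generated by $X$ is $A_X$, by a theorem of van der Lek. A homomorphism of Artin groups is *ordinary* if it sends each generator to a generator or to $1$.

A *path* is any finite sequence $s_0,\dots,s_k$ in $S$. Its labels are the $m(s_i,s_{i+1})$, and they may be infinite. We write $\operatorname{Odd}(X)$ for the set of elements of $S$ joined to $X$ by a path with only odd labels. It contains $X$.

### Previous results

An Artin group is *parabolic-retractable* if it retracts onto every standard parabolic subgroup. Extending the FC-type case [CCF], Cisneros de la Cruz, Cumplido, Foniqi and Paris [CCFP, Theorems 1.1–1.3] proved that the following are equivalent.

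- $A_S$ is parabolic-retractable.
- $A_{\{a,b,c\}}$ retracts onto $A_{\{b,c\}}$ for all distinct $a,b,c\in S$.
- $A_S$ has an ordinary retraction onto every $A_X$.
- $S$ has a partition with the following properties. Between any two blocks the label is constant and not odd. Inside a block all labels are odd, and every triangle has labels $n,n,d$ with $d\mid n$.

As far as I know, this is the strongest previous result on the existence of retractions. It concerns all parabolic subgroups at once. Outside this narrow class it does not decide whether a given $A_X$ is a retract.

There are related results on individual maps. Some retractions onto braid subgroups are known; see for example [HNRSV, Lemma 2.11]. Blufstein, Martin and Vaskou [BMV, Theorem 1.1] describe the homomorphisms with large image between two Artin groups when all labels of *both* groups are finite and at least 4.

### New results

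In Theorems 1–4 the ambient group $A_S$ is arbitrary. The first theorem contains the three theorems of [CCFP] as the case $X=S$.

**Theorem 1.** For $X\subseteq S$, the following are equivalent.

- (a) $A_S$ retracts onto $A_X$, and $A_X$ is parabolic-retractable.
- (b) $A_S$ retracts onto $A_{\{a,b\}}$ for all distinct $a,b\in X$.
- (c) For all distinct $a,b\in X$, every path from $a$ to $b$ in $\operatorname{Odd}(\{a,b\})$ has a label divisible by $m(a,b)$.
- (d) $A_S$ has an ordinary retraction onto $A_Y$ for every $Y\subseteq X$.

The main theorem needs no parity or divisibility assumption on $X$. We say that $X$ has *XXL type* if $m(x,y)\ge5$ for all distinct $x,y\in X$, with $\infty$ allowed.

Let $U$ be the free product of groups $\langle\tau_e\rangle$ of order 2, one for each odd edge $e$ of $X$. The *flip tree* $T(X)$ is the quotient of $U\times X$ by
$$(u,a)\sim(u\tau_e,b),\qquad (u,b)\sim(u\tau_e,a)\qquad\text{for each odd edge } e=\{a,b\}.$$
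Write $\iota_u(x)$ for the class of $(u,x)$, and call $\iota_u(X)$ a *copy*. Put $m(\iota_u(x),\iota_u(y))=m(x,y)$, and give all other pairs the label $\infty$. We check in Section 6 that this is well defined. Thus $T(X)$ is a tree of copies of $X$, glued along odd edges with their ends reversed. We identify $X$ with $\iota_1(X)$.

**Theorem 2.** Let $X\subseteq S$ have XXL type. Then $A_S$ retracts onto $A_X$ if and only if there is a morphism $\operatorname{Odd}(X)\to T(X)$ that is the identity on $X$.

Call a finite labelled set $X$ *tame* if, for every $S\supseteq X$ such that $A_S$ retracts onto $A_X$, there is an ordinary retraction. By Theorem 1, $X$ is tame whenever $A_X$ is parabolic-retractable. This includes all $X$ with $|X|\le2$.

**Theorem 3.**

1. A set $X$ of XXL type is tame if and only if, for each odd edge $\{a,b\}$ of $X$, some ordinary endomorphism of $A_X$ exchanges $a$ and $b$.
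2. If $X$ is partitioned into tame blocks, and between any two blocks the label is constant and not odd, then $X$ is tame.

For example, let $S$ be a connected graph whose edges all have the same odd label $m\ge5$. The map sending $a$ to $b$ and everything else to $a$ shows that every $X\subseteq S$ is tame. So for $X\neq\emptyset$, the subgroup $A_X$ is a retract exactly when the graph retracts onto the subgraph induced by $X$, with edges allowed to collapse.

In contrast, take
$$m(a,b)=5,\quad m(a,c)=m(b,d)=7,\quad m(b,c)=m(a,d)=11,\quad m(c,d)=\infty .$$
Then $d\mapsto (ababa)\,c\,(ababa)^{-1}$ defines a retraction onto $A_{\{a,b,c\}}$, but $d$ cannot be sent to any of $1,a,b,c$.

**Theorem 4.** Given $S$ and a subset $X$ of XXL type, deciding whether $A_S$ retracts onto $A_X$ is NP-complete. It remains NP-complete when $X$ is the triangle with labels $5,7,11$.

For $|X|\le2$, Theorem 1(c) is a graph connectivity test. So three is the smallest rank at which the problem can be hard.

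In Section 8 we show that Theorem 2 is false with 3 in place of 5. Whether it holds with 4 is left open.

The gluing in $T(X)$ is modelled on the diagram twists of [BMMN]. Studying homomorphisms through the set of conjugates of generators is in the spirit of the extension graphs of Kim and Koberda [KK]. The main new ingredient is Theorem 5.1, which folds the set of all reflections of a Coxeter group into the flip tree.

## 2. Two lemmas

If $m\mid n$, then $B_m$ implies $B_n$. Conversely, if generators $s,t$ satisfy $B_n$, then $m(s,t)\mid n$, because $st$ has order $m(s,t)$ in the Coxeter quotient.

**Lemma 2.1.** Let $X\subseteq S$.

1. A retraction $A_S\to A_X$ sends every element of $\operatorname{Odd}(X)$ to an $A_X$-conjugate of an element of $X$.
2. A retraction $A_{\operatorname{Odd}(X)}\to A_X$ extends to $A_S$ by sending the other generators to $1$.
3. An ordinary retraction $A_S\to A_X$ exists if and only if there is a morphism $\operatorname{Odd}(X)\to X$ fixing $X$.

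*Proof.* The ends of an odd edge are conjugate, which gives (1). No label between $\operatorname{Odd}(X)$ and its complement is odd, and any pair $g,1$ satisfies $B_n$ for even $n$. This gives (2). Part (3) follows from (1), (2) and the remark before the lemma. ∎

For $3\le m(a,b)<\infty$, the next lemma follows from [BMV, Section 2]. We give a version of their argument that covers all labels.

**Lemma 2.2.** Let $g\ne h$ be conjugates of generators in $A=A_{\{a,b\}}$ that satisfy $B_n$, with $n<\infty$. Then $\{g,h\}$ is conjugate to $\{a,b\}$, and hence $m(a,b)\mid n$.

*Proof.* Put $m=m(a,b)$. Let $A'=A\rtimes\langle x\rangle$, where the involution $x$ exchanges $a$ and $b$. Put $u=ax$, so that $a=ux$ and $b=xu$.

For finite $m$, the relation $B_m$ says that $u^m$ commutes with $x$. So $u^m$ is central, and $G=A'/\langle u^m\rangle=\mathbb Z/2*\mathbb Z/m$. For $m=\infty$, put $G=A'=\mathbb Z/2*\mathbb Z$. The homomorphism $A'\to\mathbb Z$ given by $u\mapsto1$, $x\mapsto0$ shows that distinct conjugates of $b$ remain distinct in $G$.

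The group $G$ acts on the tree with vertex set $G/\langle u\rangle$ and oriented edge set $G$. The edge $\gamma$ runs from $\gamma\langle u\rangle$ to $\gamma x\langle u\rangle$, and its reverse is $\gamma x$. The element $b=xu$ is a translation of length one, and the positively oriented edges of its axis are the $b^k$. Hence $\gamma b\gamma^{-1}$ is the only conjugate of $b$ whose axis contains $\gamma$ with positive orientation.

Two translations whose axes share no edge freely generate a free group, by ping-pong. So the axes of $g$ and $h$ share an edge. Since $g\neq h$, they traverse it with opposite orientations $\gamma$ and $\gamma x$. Therefore $\{g,h\}=\gamma\{b,a\}\gamma^{-1}$ in $G$. One of $\gamma,\gamma x$ lifts to $A$, and the equality then holds in $A$. ∎

## 3. Proofs of Theorem 1 and Theorem 3(2)

**Lemma 3.1.** Let $C$ be a finite labelled set, and let $Z\subseteq C$ be a nonempty subset whose labels are finite. Suppose that every path in $C$ between distinct $a,b\in Z$ has a label divisible by $m(a,b)$. Then there is a morphism $C\to Z$ fixing $Z$.

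*Proof.* We use induction on $|Z|$. For $|Z|=1$ take the constant map. Otherwise let $N=m(a,b)$ be the largest label in $Z$. By hypothesis, a triangle in $Z$ with one label $N$ has a second label $N$.

Every label in $Z$ divides $N$. Indeed, let $c,d\in Z$ be distinct with $m(c,d)\neq N$. There is $x\in\{a,b\}$ with $m(c,x)=N$, and then $m(d,x)=N$. The path $c,x,d$ shows that $m(c,d)\mid N$.

Join two elements of $C$ when their label is not divisible by $N$. The elements $a,b$ lie in different components of this graph. So by induction, each component $C'$ meeting $Z$ has a morphism to $C'\cap Z$ fixing that set. Send all other components to $a$. Labels between different components are divisible by $N$, so the resulting map is a morphism. ∎

**Proof of Theorem 1.** The implications (d)⇒(a)⇒(b) are immediate.

(b)⇒(c). Let $\rho$ be a retraction onto $A_{\{a,b\}}$. On a path from $a$ to $b$ in $\operatorname{Odd}(\{a,b\})$, some consecutive elements $s,t$ have $\rho(s)\ne\rho(t)$. By Lemmas 2.1(1) and 2.2, $m(a,b)\mid m(s,t)$.

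(c)⇒(d). Partition $\operatorname{Odd}(Y)$ into the connected components of its graph of odd edges. If $a,b\in Y$ lie in the same component $C$, then (c), applied to a path with odd labels, shows that $m(a,b)$ is finite. Lemma 3.1 now gives a morphism $C\to C\cap Y$ fixing $C\cap Y$.

Let $s,t$ lie in different components, and let $a,b$ be their images. There is a path $a,\dots,s,t,\dots,b$ in $\operatorname{Odd}(\{a,b\})$ whose labels are all odd except $m(s,t)$. Since $m(a,b)$ is not odd, (c) gives $m(a,b)\mid m(s,t)$. So our maps combine to a morphism $\operatorname{Odd}(Y)\to Y$, and Lemma 2.1(3) applies. ∎

**Remark.** To recover [CCFP], apply Theorem 1 to pairs inside triples. Their triple condition becomes: *if $m(a,b)$ is odd, then $m(b,c)$ divides $m(a,b)$ or $m(a,c)$.* This says that having an odd label is an equivalence relation, that labels between classes are constant, and that each label of an odd triangle divides another. That is their partition condition. It implies (c) for $X=S$: a path within a class can be shortened one vertex at a time, and a path between two classes must cross from one to the other.

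**Proof of Theorem 3(2).** Let the blocks be $X_i$, with label $n_{ij}$ between $X_i$ and $X_j$. Let $\rho:A_S\to A_X$ be a retraction. Killing the other blocks gives a retraction onto $A_{X_i}$. By tameness there is a morphism $\operatorname{Odd}(X_i)\to X_i$ fixing $X_i$.

For $i\neq j$, choose $a\in X_i$ and $b\in X_j$. Compose $\rho$ with the homomorphism sending $X_i$ to $a$, $X_j$ to $b$, and the other blocks to $1$. Elements $s\in\operatorname{Odd}(X_i)$ and $t\in\operatorname{Odd}(X_j)$ go to conjugates of $a$ and $b$ respectively, which differ in the abelianization of $A_{\{a,b\}}$. Hence $s\ne t$, and $n_{ij}\mid m(s,t)$ by Lemma 2.2. So the morphisms combine to a morphism $\operatorname{Odd}(X)\to X$. ∎

## 4. Passing to reflections

Let $W$ be the Coxeter group of $X$, with length function $\ell$ and quotient map $A_X\to W$, $g\mapsto\bar g$. We use standard facts on Coxeter groups, for which see [D]. In this section the labels are arbitrary.

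**Proposition 4.1.** Let $g,h\in A_X$ be conjugates of generators that satisfy $B_n$, with $n<\infty$. Then either $\bar g=\bar h$, or $\{\bar g,\bar h\}=w\{a,b\}w^{-1}$ for some $w\in W$ and some edge $\{a,b\}$ with $m(a,b)\mid n$.

The proof uses the retraction developed in [GP, CP, BP, DGM]. We include its construction.

**Lemma 4.2.** For $Y\subseteq X$ there is a homomorphism $\pi:\{g\in A_X:\bar g\in W_Y\}\to A_Y$ with $\overline{\pi(g)}=\bar g$. It sends each $A_X$-conjugate of a generator in its domain to an $A_Y$-conjugate of an element of $Y$.

*Proof.* Let $V$ be the set of shortest representatives of the cosets $W_Yw$. We need two classical facts, both proved in [DGM].

- If $v\in V$ and $s\in X$, then either $vs\in V$ or $vsv^{-1}\in Y$.
- If $Z\subseteq X$ and $d$ is shortest in $W_YdW_Z$, then $W_Y\cap dW_Zd^{-1}=W_J$, where $J=Y\cap dZd^{-1}$.

Let $s\in X$ permute $A_Y\times V$ by
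$$(\alpha,v)\cdot s=\begin{cases}(\alpha,vs)&\text{if } vs\in V,\\ (\alpha y,v)&\text{if } vsv^{-1}=y\in Y.\end{cases}$$
In the second case we say that $y$ is *emitted*. The map $(\alpha,v)\mapsto\bar\alpha v$ turns this permutation into right multiplication by $s$. In particular, the second coordinate follows the action on $W_Y\backslash W$.

We check the Artin relation for an edge $Z=\{s,t\}$ with label $m$, starting at $(\alpha,v)$. Let $d$ be shortest in $W_YvW_Z$, and let $J$ be as above. The $W_Z$-orbit of $d$ in $V$ contains $v$ and lies in $dW_Z$. So all emitted letters lie in $J$.

If $|J|=2$, the orbit is $\{d\}$. The two sides of the relation then emit the two sides of the Artin relation of $J$.

Suppose $|J|\le1$. For either alternating word $s_1\cdots s_m$, the elements $vs_1\cdots s_i\cdots s_1v^{-1}$ run once through the reflections of $vW_Zv^{-1}$. A letter is emitted at step $i$ exactly when this reflection lies in $W_Y$. So both words emit the same number of letters, and hence the same word.

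We therefore have a right action of $A_X$, and it commutes with left multiplication by $A_Y$. For $\bar g\in W_Y$, define $\pi(g)$ by $(1,1)\cdot g=(\pi(g),1)$. This is a homomorphism, and $\overline{\pi(g)}=\bar g$.

If $g=ksk^{-1}$, write $(1,1)\cdot k=(\alpha,v)$. Then $(\alpha,v)\cdot s=(1,1)\cdot gk=(\pi(g)\alpha,v)$. So a letter $y$ is emitted, and $\pi(g)=\alpha y\alpha^{-1}$. ∎

**Proof of Proposition 4.1.** Suppose $\bar g\ne\bar h$. These reflections generate a finite group, so they lie in a finite parabolic subgroup of $W$. In that finite reflection group, the pointwise stabilizer of the intersection of their hyperplanes is parabolic of rank 2. After conjugating, we may therefore assume that $\bar g,\bar h\in W_Y$ with $|Y|=2$. Now $\pi(g)$ and $\pi(h)$ are distinct conjugates of generators in $A_Y$ that satisfy $B_n$. Apply Lemma 2.2 and project to $W$. ∎

## 5. Folding the set of reflections

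In this section $X$ has XXL type. Let $R$ be the set of reflections of $W$.

**Theorem 5.1.** Let $Q$ be a set, and let $\mathcal F$ be a family of maps $X\to Q$, called *charts*, such that:

- every constant map is a chart;
- for each chart $f$ and each odd edge $\{a,b\}$, there is a chart $f'$, called a *flip* of $f$, with $f'(a)=f(b)$ and $f'(b)=f(a)$.

Then every chart extends to a map $F:R\to Q$ such that $x\mapsto F(wxw^{-1})$ is a chart for every $w\in W$.

We will choose one chart for each $w\in W$, by induction on length.

### Heights

For an edge $e$ of $X$ with label $m$, a coset $wW_e$ spans a $2m$-gon in the Cayley graph of $W$. We call it a *polygon*. It has a unique shortest element $g$, its *base*, and $\ell(gv)=\ell(g)+\ell(v)$ for $v\in W_e$. Define the *height* $h_e(w)=\ell(w)-\ell(g)$. Put $H(w)=\max_e h_e(w)$, or $0$ if there are no edges.

The descent set $D(w)=\{s:\ell(ws)<\ell(w)\}$ generates a finite group. If $s,t\in D(w)$ are distinct, then $\{s,t\}$ is an edge and $h_{\{s,t\}}(w)=m(s,t)\ge5$. So if $w\ne1$ and $H(w)\le2$, then $w$ has a unique descent $s$. In that case we write $w^-=ws$.

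**Lemma 5.2.**

1. If $h_e(w)\ge2$, then $D(w)\subseteq e$.
2. If $h_e(w),h_{e'}(w)\ge2$ with $e\ne e'$, then both heights equal 2. Moreover, we can write $e=\{a,c\}$ and $e'=\{b,c\}$, with $D(w)=\{c\}$ and $a,b\in D(wc)$.

*Proof.* (1) Take a counterexample with $w$ shortest, and let $c\in D(w)\setminus e$. Write $e=\{a,b\}$ with $b\in D(w)$. Then $a\in D(wb)$, because $h_e(w)\geq 2$. Also $h_{\{b,c\}}(wb)=m(b,c)-1\ge2$. So $wb$ is a shorter counterexample.

(2) By (1), $D(w)=e\cap e'=\{c\}$. As above, $a,b\in D(wc)$. Applying (1) to $wc$ gives $h_e(wc)=h_{e'}(wc)=1$. ∎

For each polygon, with base $g$, name its generators $a,b$ once and for all so that $H(gb)\le H(ga)$. Put $s_i=a$ for even $i$ and $s_i=b$ for odd $i$. Number its vertices by $w_0=g$ and $w_{i+1}=w_is_i$, for $i\in\mathbb Z/2m$. Thus $w_1=ga$ and $w_{-1}=gb$, and $w_i$ has height $|i|$ for $|i|\le m$.

**Lemma 5.3.** Every polygon satisfies one of the following.

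1. $H(w_{-1})\le2$.
2. $H(w_{-1})=H(w_1)=3$, and there is $c\in D(g)$ such that $\{b,c\}$ is an edge, $h_{\{b,c\}}(g)=2$, and $a,b\in D(gc)$.

*Proof.* Suppose $H(gb)\ge3$, so that also $H(ga)\ge3$. Choose edges $e,e'$ with $h_e(ga)=H(ga)$ and $h_{e'}(gb)=H(gb)$. By Lemma 5.2(1), $a\in e$ and $b\in e'$. Hence $h_e(g)=H(ga)-1\ge2$ and $h_{e'}(g)=H(gb)-1\ge2$.

Since $h_{\{a,b\}}(g)=0$, we have $e\ne e'$. Apply Lemma 5.2(2) to $g$. Its descent $c$ is neither $a$ nor $b$, so $e=\{a,c\}$ and $e'=\{b,c\}$, and (2) follows. ∎

### Filling one polygon

A *filling* of a polygon is a sequence of charts $(f_i)_{i\in\mathbb Z/2m}$ for which there are $q_i\in Q$ with
$$f_i(s_i)=f_{i+1}(s_i)=q_i,\qquad q_{i+m}=q_i .$$
Call two charts *close* if they are equal or at least one of them is constant.

**Lemma 5.4.** Let $f_{-1},f_0,f_1$ be charts with $f_{-1}(b)=f_0(b)$ and $f_0(a)=f_1(a)$. If $f_{-1}$ and $f_0$ are close, then these charts extend to a filling such that:

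- (i) $f_2=f_1$;
- (ii) $f_{-2}$ and $f_{-1}$ are close;
- (iii) $f_3$ is constant if $f_{-1}=f_0$.

*Proof.* Define $m$ consecutive charts by the first applicable row of the table. Here $\kappa$ is the constant chart with value $q$. In the last two rows there are $m-5\geq 0$ final entries $\kappa$.

| Case | $q$ | Indices | Charts |
|---|---|---|---|
| $f_{-1}=f_0$ | $f_0(a)$ | $-1,\dots,m-2$ | $f_0,f_0,f_1,f_1,\kappa,\dots,\kappa$ |
| $f_{-1}$ constant | $f_0(b)$ | $-1,\dots,m-2$ | $\kappa,f_0,f_1,f_1,f_0,\kappa,\dots,\kappa$ |
| $f_0$ constant | $f_0(a)$ | $-2,\dots,m-3$ | $f_{-1},f_{-1},\kappa,f_1,f_1,\kappa,\dots,\kappa$ |

In each row, consecutive charts satisfy $f_i(s_i)=f_{i+1}(s_i)$. If the indices are $j+1,\dots,j+m$, then also $f_{j+1}(s_j)=q=f_{j+m}(s_{j+m})$.

For these indices $i$, let $f_{i+m}$ be $f_i$ if $m$ is even, and a flip of $f_i$ if $m$ is odd. We take a constant chart to be its own flip. The result is a filling, and (i)–(iii) can be read from the table. In the first row, both $f_3$ and $f_{-2}$ equal $\kappa$, because $m\ge5$. ∎

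### Proof of Theorem 5.1

Let $\phi_1$ be the given chart. At stage $n$ we will have a chart $\phi_w$ for each $w$ with $\ell(w)\le n$. We will also have a filling, given by Lemma 5.4, of each polygon whose base has length at most $n-2$. The following will hold wherever the charts are defined.

- **(A)** $\phi_w(s)=\phi_{ws}(s)$ for $s\in X$.
- **(B)** $\phi_{w_i}=f_i$ in each filled polygon.
- **(C)** If $w\ne1$ and $H(w)\le2$, then $\phi_w$ and $\phi_{w^-}$ are close. If moreover $H(w^-)\ge4$, they are equal.

Stage $0$ is trivial. We pass from stage $n$ to stage $n+1$ in two steps.

*Step 1: fill each polygon whose base $g$ has length $n-1$.* We apply Lemma 5.4 to the charts at $w_{-1},w_0,w_1$. By (A), we only have to check that $\phi_{gb}$ and $\phi_g$ are close. In case (1) of Lemma 5.3, this follows from (C).

In case (2), put $t=gc$. The polygon $gW_{\{b,c\}}$ has base $tb$, of length $n-3$, so it is already filled. Denote its vertices and charts by $w_i'$ and $f'_i$. Since $a,b\in D(t)$, we have
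$$H(t)\ge m(a,b)\ge5,\qquad H(tb)\ge m(a,b)-1\ge4 .$$
Lemma 5.3 for this polygon forces $t=w_1'$ and $H(w'_{-1})\le2$. As $H(w_0')\ge4$, conditions (B) and (C) give $f'_{-1}=f'_0$. By (iii), $f_3'$ is constant. But $w_3'=tcb=gb$, so $\phi_{gb}$ is constant. In particular it is close to $\phi_g$.

*Step 2: define $\phi_w$ for $\ell(w)=n+1$.* The filled polygons containing $w$ are exactly those in which $w$ has height at least 2. If there is none, put $\phi_w=\phi_{w^-}$. Then (A)–(C) hold at $w$.

Otherwise let $\phi_w$ be the chart assigned to $w$ by such a polygon. Suppose there is more than one. By Lemma 5.2(2), $w$ has height 2 in each of them, and $H(w^-)\ge5$. By Lemma 5.3, $w^-=w_1$ and $w=w_2$ in each of them. By (i), they all assign the chart $\phi_{w^-}$ to $w$. So $\phi_w$ is well defined and (B) holds.

For each descent $s$ of $w$, Lemma 5.2(1) puts $ws$ in the chosen polygon. This gives (A). If $H(w)=2$, then $w=w_{\pm2}$, so $\phi_w$ and $\phi_{w^-}$ are close by (i) and (ii). If also $H(w^-)\ge4$, then $w^-=w_1$ by Lemma 5.3, and the charts are equal by (i). This gives (C) and completes the induction.

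*Definition of $F$.* Call the pairs $\{w,ws\}$ the *segments* of the Cayley graph. To such a segment attach the reflection $wsw^{-1}$ and the colour $\phi_w(s)$. The colour is well defined by (A). Opposite segments of a polygon have the same reflection and, by (B), the same colour.

We claim that the colour depends only on the reflection. Let $\mathcal E$ be a class of the equivalence relation generated by opposition in polygons. Each polygon contains an even number of segments of $\mathcal E$. The polygons are the defining relations of $W$, so every closed path crosses $\mathcal E$ an even number of times.

Let $\{w,ws\}\in\mathcal E$, and let $\{w',w's'\}$ be another segment with the same reflection $r$. Name its ends so that $w$ and $w'$ lie on the same side of the wall of $r$. Geodesics from $w$ to $w'$ and from $ws$ to $w's'$ do not cross this wall. With the two segments they form a closed path, so $\{w',w's'\}\in\mathcal E$. This proves the claim.

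Thus $F(wsw^{-1})=\phi_w(s)$ is well defined, and it has the required properties. ∎

## 6. Proofs of Theorem 2 and Theorem 3(1)

The Cayley graph of $U$ is a tree. A chain of identifications in $U\times X$ follows a path in this tree, and backtracking steps cancel. Also, distinct edges of $X$ share at most one element. This gives two facts.

- **(T1)** Each $\iota_u$ is injective, and the $u$ whose copy contains a given point form a subtree.
- **(T2)** If two distinct copies share at least two points, they are indexed by some $u$ and $u\tau_e$, and their intersection is $\iota_u(e)=\iota_{u\tau_e}(e)$.

So the labels of $T(X)$ are well defined. Left multiplication makes $U$ act on $T(X)$, preserving labels.

**Sufficiency in Theorem 2.** For each odd edge $e=\{a,b\}$, choose an endomorphism $\sigma_e$ of $A_X$ that exchanges $a$ and $b$. Conjugation by the word $aba\cdots$ of length $m(a,b)$ is one choice. For a reduced word $u=\tau_{e_1}\cdots\tau_{e_k}$, put
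$$\Phi(\iota_u(x))=\sigma_{e_1}\circ\cdots\circ\sigma_{e_k}(x).$$
This respects the identifications, so it defines a map $\Phi:T(X)\to A_X$ that fixes $X$. On each copy, $\Phi$ is given by an endomorphism. Hence $\Phi(p),\Phi(q)$ satisfy $B_{m(p,q)}$ for all $p,q\in T(X)$.

If $f:\operatorname{Odd}(X)\to T(X)$ is a morphism fixing $X$, then $\Phi\circ f$ defines a retraction of $A_{\operatorname{Odd}(X)}$ onto $A_X$. It extends to $A_S$ by Lemma 2.1(2).

**Necessity in Theorem 2.** Apply Theorem 5.1 with $Q=T(X)$, taking as charts the maps $\iota_u$ and the constant maps. The chart $\iota_{u\tau_e}$ is a flip of $\iota_u$ along $e$, and all charts are morphisms. Let $F:R\to T(X)$ be the resulting extension of $\iota_1$.

Let $\rho:A_S\to A_X$ be a retraction. By Lemma 2.1(1) we can define $f(s)=F\big(\overline{\rho(s)}\big)$ for $s\in\operatorname{Odd}(X)$. This map fixes $X$.

Suppose $m(s,t)<\infty$. By Proposition 4.1, either $f(s)=f(t)$, or $\{f(s),f(t)\}$ is the image under a chart of an edge whose label divides $m(s,t)$. In both cases $m(f(s),f(t))\mid m(s,t)$. So $f$ is a morphism. ∎

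**Proof of Theorem 3(1).** Suppose the $\sigma_e$ can all be chosen ordinary. Then $\Phi$ takes values in $X\cup\{1\}$. Any retraction gives a morphism $f$ by Theorem 2, and $\Phi\circ f$ gives an ordinary retraction.

Conversely, suppose $X$ is tame, and let $e$ be an odd edge. Take $S=X\cup\iota_{\tau_e}(X)\subseteq T(X)$. By Theorem 2, $A_S$ retracts onto $A_X$, so it has an ordinary retraction $\rho$. Then $x\mapsto\rho(\iota_{\tau_e}(x))$ is an ordinary endomorphism of $A_X$ that exchanges the ends of $e$. ∎

## 7. Proof of Theorem 4

### Membership in NP

Assume $X\ne\emptyset$, and put $k=|X|$ and $n=|\operatorname{Odd}(X)|$. We show that if a morphism as in Theorem 2 exists, then one exists that uses only the copies indexed by a subtree of $U$ containing $1$ and having at most $4n^3$ vertices. This subtree and the morphism form a certificate that can be checked in polynomial time.

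Let $f$ be such a morphism. For each pair $p=\{s,t\}\subseteq\operatorname{Odd}(X)$ with finite label, allowing $s=t$, choose $u_p$ with $f(p)\subseteq\iota_{u_p}(X)$. Take $u_p=1$ when $p\subseteq X$. Choose $f$ and the $u_p$ so that the subtree $K$ spanned by the $u_p$ is as small as possible.

Call a vertex of $K$ *special* if it is some $u_p$ or has degree at least 3 in $K$. There are at most $2n^2$ special vertices.

Suppose $K$ contains consecutive non-special vertices $v_0,\dots,v_k$, ordered away from $1$. Then $U$ has at least two generators, so $k\ge3$. By (T2), the copies indexed by the $v_i$ have at most one common point $z$. If $z$ exists, write $z=\iota_{v_i}(x_i)$ and choose $i<j$ with $x_i=x_j$. Otherwise choose any $i<j$. Put $\gamma=v_iv_j^{-1}$. This element fixes $z$ if $z$ exists.

Call $p$ *far* if the path $v_0,\dots,v_k$ separates $u_p$ from $1$, and *near* otherwise. If $s$ belongs to both a far pair and a near pair, then $f(s)=z$ by (T1). We may therefore replace $f$ by $\gamma f$ on all far pairs without changing it on near pairs. The result is again a morphism fixing $X$.

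Replace $u_p$ by $\gamma u_p$ for far $p$. This cuts out the part of $K$ between $v_i$ and $v_j$, so the new subtree is smaller, a contradiction. Hence $|K|\le2n^2(k+1)\le4n^3$.

### NP-hardness

We reduce from positive one-in-three satisfiability, which is NP-complete [GJ, problem LO4]. An instance is a list of clauses, each an ordered triple of distinct variables. One asks for an assignment that makes exactly one variable of each clause true.

Let $X=\{x_1,x_2,x_3\}$ and $(p_1,p_2,p_3)=(5,7,11)$, with $m(x_j,x_k)=p_i$ whenever $\{i,j,k\}=\{1,2,3\}$. We build $S\supseteq X$ with all labels in $\{5,7,11,385\}$, so that $\operatorname{Odd}(X)=S$. Every label not specified below is $385$.

By (T1), the copies containing a point of $T(X)\setminus X$ all lie in one branch of the tree at $1$. So this point has finite label with at most two elements of $X$. Any morphism $S\to T(X)$ fixing $X$ therefore has image $X$. By Theorem 2, a retraction exists exactly when there is a morphism $f:S\to X$ fixing $X$.

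For such an $f$, a label $385$ imposes no condition. A label $m(s,t)=p_i$ imposes exactly the condition
$$f(s)=x_i\iff f(t)=x_i .$$

Introduce a generator $s_C$ for each clause $C$. We read $f(s_C)=x_i$ as saying that the $i$-th variable of $C$ is the true one. Whenever a variable occurs in position $i$ of $C$ and in position $j$ of another clause $C'$, add new generators as follows.

- If $i=j$, add $y$ with $m(s_C,y)=m(y,s_{C'})=p_i$.
- If $\{i,j,k\}=\{1,2,3\}$, add $y,z$ with
$$m(s_C,y)=m(z,x_k)=p_i,\qquad m(y,z)=p_k,\qquad m(z,s_{C'})=m(y,x_k)=p_j.$$

In the second case $f(y)\ne x_j$ and $f(z)\ne x_i$. So $(f(y),f(z))$ is $(x_i,x_j)$ or $(x_k,x_k)$. In both cases, $f$ extends to the new generators exactly when
$$f(s_C)=x_i\iff f(s_{C'})=x_j.$$
These conditions say that the choices made in different clauses are consistent. Hence a retraction exists if and only if the instance is satisfiable. The set $S$ has polynomial size. ∎

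## 8. The criterion fails for labels 3

**Proposition 8.1.** There are finite labelled sets $X\subseteq S$, with all labels between distinct elements of $X$ at least 3, such that $A_S$ retracts onto $A_X$ but no morphism $\operatorname{Odd}(X)\to T(X)$ fixes $X$.

*Proof.* Let $X=\{a,b,c,d\}$. Give all pairs in $\{a,b,c\}$ the label 3, and put $m(a,d)=5$, $m(b,d)=7$, $m(c,d)=11$.

If a morphism identifies two points, it also identifies them with any third point whose labels to them are coprime. It follows that every morphism $X\to X$ is constant or the identity. By (T1) and the Helly property for subtrees, finitely many points of $T(X)$ with pairwise finite labels lie in one copy. So every morphism $X\to T(X)$ is constant or equal to some $\iota_u$.

Let $S\subseteq A_X$ consist of the elements $gxg^{-1}$, where $x\in X$ and $g$ is a word of length at most 20 in $a^{\pm1},b^{\pm1},c^{\pm1}$. This covers all the elements needed below. Label each pair by the least $n$ for which it satisfies $B_n$. The inclusion $S\subseteq A_X$ defines a retraction $A_S\to A_X$. Also $\operatorname{Odd}(X)=S$, since the conjugates of $X$ by $g$ and by $gs$ share a point for each generator $s$.

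Suppose $f:S\to T(X)$ is a morphism fixing $X$, and put $\phi_g(x)=f(gxg^{-1})$. Let $\varepsilon(g)\in\mathbb Z/2$ be $0$ if $\phi_g$ is constant and $1$ otherwise. In the second case write $\phi_g=\iota_{u(g)}$.

Let $s,t\in\{a,b,c\}$ be distinct. Since $s^{-1}ts=tst^{-1}$, the conjugates of $\{s,t\}$ by $gs^{-1}$, $g$ and $gt$ are the three sides of a triangle. If $f$ collapses two sides, it collapses the third. If it collapses none, the image triangle lies in one copy $\iota_u(X)$, and by (T2) all three sides equal $\iota_u(\{s,t\})$, which is impossible. Therefore
$$\varepsilon(gs^{-1})+\varepsilon(g)+\varepsilon(gt)=0 .$$

As there are three generators, this identity shows that $\varepsilon(gt)$ does not depend on $t$, and that $\varepsilon(gs^{-1})$ does not depend on $s$. Induction on word length now shows that $\varepsilon(g)$ depends only on the exponent sum $\deg g$ modulo 3. Since $\varepsilon(1)=1$, it vanishes on exactly one residue class, which is $1$ or $2$. Choose $h\in\{1,a\}$ so that this class contains $\deg h+1$.

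Let $\deg g=\deg h$. Then $\phi_g$ is not constant, and $\phi_{gt}$ is constant. Hence
$$\phi_{gts}(s)=\phi_{gt}(s)=\phi_{gt}(t)=\phi_g(t).$$
Also $\phi_{gts}(t)=\phi_g(s)$, because $(ts)t(ts)^{-1}=s$. By (T2),
$$u(gts)=u(g)\,\tau_{\{s,t\}} .$$

Starting at $h$, apply this rule along the identity
$$(ab)(cb)^{-1}(ca)(ba)^{-1}(bc)(ac)^{-1}=1 .$$
We obtain $(\tau_{\{a,b\}}\tau_{\{b,c\}}\tau_{\{a,c\}})^2=1$, which is false in the free product $U$. ∎
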